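\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathfrak{B}}

\begin{document}

\title{The module of Brill's equations from a single monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brill's equations cut out the set of forms that split into linear factors.
Guan determined the $GL(V)$-module that they span. I give a short proof of
Guan's theorem, in which all the irreducible summands are detected at once
by one monomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $V$ be a complex vector space of finite dimension. The products of $d$
elements of $V$ make up the {\it Chow variety}
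$Ch_d(V)\subset\mathbb{P}S^dV$. Its ideal is unknown in general, but Brill
and Gordan \cite{Gordan} found equations of degree $d+1$ that define it as a
set (see \cite{Briand,GKZ,Landsberg} for modern accounts). These equations
span a $GL(V)$-module, and one would like to know its irreducible summands.

For ternary cubics, Chipalkatti \cite{Chipalkatti} found the whole
equivariant resolution of the ideal with the help of a computer. Guan
\cite{Guan} decomposed the module of Brill's equations for all $d$ and $V$.
The survey \cite{RSW} quotes this result, and I know of no earlier proof
other than Guan's. That proof evaluates a polarized Girard formula on one
test vector for each possible summand, in a computation with five cases. It
pairs the results with explicit highest weight vectors, and decides which of
the resulting sums of factorials vanish by an estimate for large $d$ and a
check of small $d$. The proof below needs none of these steps.

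\subsection{Result}
Write $S_\lambda V$ for the irreducible $GL(V)$-module of highest weight
$\lambda$. Brill's equations are defined in \S\ref{brill}.

\begin{theorem}[Guan \cite{Guan}]\label{main}
Let $\dim V\geq3$ and $d\geq2$. The span of Brill's equations in
$S^{d+1}(S^dV^*)$ is isomorphic to
\[
\begin{cases}
S_{(7,3,2)}V^* & \text{if } d=3,\\[2pt]
\bigoplus_{j=2}^{d}S_{(d^2-j,d,j)}V^* & \text{if } d\neq3.
\end{cases}
\]
\end{theorem}

\begin{remark}
For $\dim V=3$ and $d\neq3$, the proof identifies this module, up to a power
of the determinant, with the dual of
$S^{d-2}(\Lambda^2V)\otimes S^{d^2-d-2}V$. So its dimension is exactly
$\binom d2\binom{d^2-d}{2}$.
\end{remark}

\subsection{Overview of method}
It suffices to treat ternary forms. Brill's equations are then the
coefficients of a polynomial $\B(f)$ in point coordinates $x_i$ and line
coordinates $u_i$, and the task is to find the span of all the $\B(f)$. Up
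to a constant,
\[
\B(f)=f^dD_f\log f,
\]
where the differential operator $D_f$ depends multiplicatively on $f$. This
gives $\B(f)$ at once when $f$ is a conic times a product of lines. Letting
the conic tend to a double line, I find that for $d\geq3$ the span contains
\[
(u_1x_1+u_2x_2+u_3x_3)^2\cdot u_2u_3^{d-3}x_1^{d-2}x_2^{d(d-3)}x_3^{d}.
\]
The summands are detected by differentiating the second factor. Since it is
a monomial, no cancellation can occur. The only results quoted are standard
facts about $GL(V)$-modules: complete reducibility, Schur's lemma and
Pieri's rule.

\subsection{Organization}
Section \ref{prelim} contains the definitions and a test for a component of
a polynomial to be nonzero. In \S\ref{image} I derive the logarithmic
formula, exclude the summands that do not occur, and produce the monomial
that detects all the others.

\subsection{Acknowledgement}
The starting point is taken from \cite{Guan}: decompose the target of $\B$
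by Pieri's rule and pass to $\dim V=3$. So is the reason that the summand
$j=0$ is absent. The logarithmic formula restates Brill's construction
through the generating function of Newton's identities. The form $\omega$
and the contraction $\Omega$ of \S\ref{rep} are classical
(cf.\ \cite[\S13.2]{FH}), as is Hesse's normal form of a cubic. The
interpolation step in Proposition \ref{low} is standard
(cf.\ \cite[\S2]{RSW}). As I recall it, the divisibility of $\B(f)$ by
$\omega^2$ goes back to Gordan \cite{Gordan}; I have not verified this
attribution, and I do not claim the fact as new. The contribution of this
note is the degeneration in Proposition \ref{monomial} and its use to detect
all the summands together.

\section{Preliminaries}\label{prelim}

\subsection{Representation theory}\label{rep}
For $0\leq a\leq b$, Pieri's rule \cite[\S6.1]{FH} gives a decomposition,
natural in $V$,
\begin{equation}\label{pieri}
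S_{(a,a)}V\otimes S^bV=\bigoplus_{j=0}^{a}S_{(a+b-j,a,j)}V.
\end{equation}
When $\dim V\geq3$ the summands are nonzero and pairwise non-isomorphic, so
every submodule is the sum of some of them.

For the rest of this subsection let $V$ have basis $x_1,x_2,x_3$. Put
\[
u_1=x_2\wedge x_3,\qquad u_2=x_3\wedge x_1,\qquad u_3=x_1\wedge x_2,
\]
and let
$R=S^\bullet(\Lambda^2V)\otimes S^\bullet V=\C[u_1,u_2,u_3,x_1,x_2,x_3]$.
We have $\Lambda^2V\cong V^*\otimes\det$, with the $u_i$ dual to the $x_i$.
Hence $S^a(\Lambda^2V)=S_{(a,a)}V$, and \eqref{pieri} is the space $R_{a,b}$
of polynomials of degree $a$ in $u$ and $b$ in $x$. Denote its $j$-th
summand by $R^j_{a,b}$, and set
\[
\omega=\sum_{i=1}^3u_ix_i,\qquad
\Omega=\sum_{i=1}^3\frac{\partial^2}{\partial u_i\,\partial x_i}.
\]
By the same duality, $\gamma\omega=\det(\gamma)\,\omega$ and
$\Omega\circ\gamma=\det(\gamma)\,\gamma\circ\Omega$ for $\gamma\in GL(V)$.
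Tensoring with $\det$ adds $(1,1,1)$ to a highest weight, and multiplication
by $\omega$ is injective. So Schur's lemma gives, for $1\leq j\leq a$,
\begin{equation}\label{shift}
R^j_{a,b}=\omega R^{j-1}_{a-1,b-1},\qquad
\Omega R^j_{a,b}\subset R^{j-1}_{a-1,b-1},\qquad
\Omega R^0_{a,b}=0.
\end{equation}

\begin{lemma}\label{test}
Let $0\leq k\leq a\leq b$. If $F\in R_{a,b}$ does not involve $u_1$ and
$\Omega^kF\neq0$, then the component of $F$ in $R^k_{a,b}$ is nonzero.
\end{lemma}

\begin{proof}
By \eqref{shift}, $\Omega^k$ kills the summands with $j<k$ and sends those
with $j>k$ into $\omega R$. If the $k$-th component were zero, $\Omega^kF$
would be a nonzero multiple of $\omega$. It would then involve $u_1$, which
is impossible because $F$ does not.
\end{proof}

\subsection{Brill's equations}\label{brill}
The definition is that of \cite{Guan} and \cite[\S8.6]{Landsberg}. Here $V$
has any dimension. View $S^\bullet V\otimes S^\bullet V$ as the polynomial
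ring in two sets of variables, $y$ for the first factor and $x$ for the
second. For $f\in S^dV$ and $1\leq k\leq d$, define the polarizations
$f_{k,d-k}$ and the elements $E_k$ by
\[
f(x+ty)=f(x)+\sum_{k=1}^dt^kf_{k,d-k}(y,x),\qquad
E_k=f_{k,d-k}(y,x)\,f(x)^{k-1}.
\]
Let $\mathcal{P}_d$ be the polynomial that expresses the $d$-th power sum in
the elementary symmetric functions $e_1,\dots,e_d$. Taking the logarithm of
$\prod_i(1+r_it)=1+\sum_ke_k(r)t^k$ shows that
\begin{equation}\label{newton}
\mathcal{P}_d(e_1,\dots,e_d)=c_d\,[t^d]\log\Big(1+\sum_{k=1}^de_kt^k\Big),
\qquad c_d=(-1)^{d-1}d,
\end{equation}
where $[t^d]$ is the coefficient of $t^d$. Put
$Q_d(f)=\mathcal{P}_d(E_1,\dots,E_d)\in S^dV\otimes S^{d^2-d}V$. Let
$\pi_{d,d}:S^dV\otimes S^dV\to S_{(d,d)}V\subset S^d(\Lambda^2V)$ be the
linear map with
\[
\pi_{d,d}(l_1\cdots l_d\otimes m_1\cdots m_d)
=\sum_{\sigma\in\mathfrak{S}_d}\prod_{i=1}^d(l_i\wedge m_{\sigma(i)})
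\qquad(l_i,m_i\in V).
\]
{\it Brill's map} is the equivariant polynomial map of degree $d+1$
\[
\B:S^dV\to S_{(d,d)}V\otimes S^{d^2-d}V,\qquad
\B(f)=(\pi_{d,d}\otimes\mathrm{Id})(f\otimes Q_d(f)).
\]
{\it Brill's equations} are the polynomials $\varphi\circ\B$, where
$\varphi$ is a linear function on the target.

\section{The span of the values of Brill's map}\label{image}

\subsection{Reduction to ternary forms}
Let $M=M(V)$ be the linear span of the values of $\B$. It is a submodule of
$S_{(d,d)}V\otimes S^{d^2-d}V$. The kernel of
$\varphi\mapsto\varphi\circ\B$ is the annihilator of $M$, so the module of
Brill's equations is $M^*$. Thus Theorem \ref{main} is equivalent to the
following statement.

\begin{theorem}\label{span}
Let $\dim V\geq3$, $d\geq2$ and $0\leq j\leq d$. Then $M$ contains
$S_{(d^2-j,d,j)}V$ if and only if $j\geq2$ and $(d,j)\neq(3,3)$.
\end{theorem}

The construction of $\B$ commutes with linear maps. A surjection $V\to\C^3$
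therefore maps $M(V)$ onto $M(\C^3)$. It also maps each summand of
\eqref{pieri} onto the corresponding nonzero summand for $\C^3$. So the same
indices $j$ occur in $M(V)$ and in $M(\C^3)$.

From now on $\dim V=3$. Write $\B_j(f)$ for the component of $\B(f)$ in
$R^j_{d,d^2-d}$. This summand lies in $M$ exactly when $\B_j\neq0$.

\subsection{Brill's map as a logarithmic derivative}
Write $\partial_i=\partial/\partial x_i$. For $l\in V$ let
$D_l=\sum_i(l\wedge x_i)\,\partial_i$, so that
\[
D_{x_1}=u_3\partial_2-u_2\partial_3,\qquad
D_{x_2}=u_1\partial_3-u_3\partial_1,\qquad
D_{x_3}=u_2\partial_1-u_1\partial_2.
\]
These derivations commute with each other and kill $\omega$. For a form $f$
put $D_f=f(D_{x_1},D_{x_2},D_{x_3})$. Then $D_{fg}=D_fD_g$, and $D_f$
commutes with multiplication by $\omega$. Since $D_lm=l\wedge m$ for
$l,m\in V$, the Leibniz rule gives
\begin{equation}\label{pi}
\pi_{d,d}(f\otimes h)=D_fh\qquad(f,h\in S^dV).
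\end{equation}
Below, the logarithm of a form enters only through its derivatives, which
are rational functions.

\begin{lemma}\label{log}
For $0\neq f\in S^dV$ we have $\B(f)=c_d\,f^dD_f\log f$.
\end{lemma}

\begin{proof}
By definition $1+\sum_kE_kt^k=f(x+tf(x)y)/f(x)$. So \eqref{newton} and
Taylor's formula give
\[
Q_d(f)=c_d\,f(x)^d\sum_{|\alpha|=d}\frac{y^\alpha}{\alpha!}\,
\partial^\alpha\log f(x).
\]
By \eqref{pi}, $\B(f)$ is obtained by applying $D_f$ to this expression,
with the derivatives taken in $y$ instead of $x$. For $|\alpha|=d$, the
derivative $\partial_y^\alpha$ of the sum is $\partial^\alpha\log f(x)$, and
the formula follows.
\end{proof}

Since $D_ll=0$, we have
\begin{equation}\label{factor}
D_f\log l=0\quad\text{whenever the linear form $l$ divides $f$.}
\end{equation}
In particular, $\B$ vanishes on products of linear forms.

\subsection{The summands that do not occur}

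\begin{proposition}\label{low}
For every $d\geq2$ we have $\B_0=\B_1=0$.
\end{proposition}

\begin{proof}
Let $j\leq1$. Choose a basis of weight vectors of $R^j_{d,d^2-d}$, and let
$P(f)$ be the coefficient in $\B_j(f)$ of the vector of weight
$(d^2-j,d,j)$. Write $f=\sum_kx_3^k\,h_k(x_1,x_2)$. The substitution
$x_3\mapsto sx_3$ multiplies $h_k$ by $s^k$ and $P(f)$ by $s^j$. Hence the
polynomial $P$ depends only on $h_0$ and $h_1$.

For general $f$, we have $h_0=l_1\cdots l_d$ with pairwise non-proportional
$l_i$. The forms $h_0/l_i$ are a basis of the binary forms of degree $d-1$,
as one sees by evaluating at the zeros of the $l_i$. So
$h_1=\sum_ia_ih_0/l_i$ for some $a_i\in\C$, that is,
\[
f\equiv\prod_{i=1}^d(l_i+a_ix_3)\pmod{x_3^2}.
\]
Since $\B$ vanishes on this product, $P(f)=0$. Thus $P=0$, and the values of
$\B_j$ span a proper submodule of an irreducible module.
\end{proof}

\begin{proposition}\label{cubic}
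If $d=3$, then $\B_3=0$.
\end{proposition}

\begin{proof}
Let $f_t=x_1^3+x_2^3+x_3^3+tx_1x_2x_3$. By \eqref{shift},
$\B_3(f_t)=\omega^3C$ for some $C\in S^3V$. A transposition of the $x_i$
fixes $f_t$ and changes the sign of $\omega$. So $C$ is alternating, and
$C=c(x_1-x_2)(x_1-x_3)(x_2-x_3)$ with $c\in\C$. For $\zeta$ a primitive cube
root of unity, $\mathrm{diag}(1,\zeta,\zeta^2)$ fixes $f_t$ and $\omega$,
hence also $C$. It multiplies $x_1^2x_2$ by $\zeta$, so $c=0$.

Therefore $\B_3$ vanishes on the image of the map $GL(V)\times\C\to S^3V$,
$(\gamma,t)\mapsto\gamma f_t$. This map is dominant, because the image of
its differential at $(\mathrm{Id},0)$ contains $x_1x_2x_3$ and the nine
monomials $x_ix_k^2$.
\end{proof}

\subsection{Computing $\B$ on a conic times lines}

\begin{proposition}\label{monomial}
Let $a,b\geq0$ with $a+b=d-2$, and put
\[
\mu=u_2^au_3^b\,x_1^{d-2}x_2^{bd}x_3^{ad}\in R_{d-2,d^2-d-2}.
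\]
Then $\omega^2\mu\in M$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{log} and Proposition \ref{low} in degree $2$. Since
$R^2_{2,2}=\C\omega^2$, there is a polynomial $\delta$ on $S^2V$ such that
\[
D_q\log q=\delta(q)\,\omega^2q^{-2}\qquad(0\neq q\in S^2V).
\]
It is not the zero polynomial: for $q=x_1x_2+x_3^2$ and $u=(0,0,1)$ we have
$D_q=-\partial_1\partial_2$, and evaluating at $x=(0,0,1)$ gives
$\delta(q)=-1$.

Let $g=x_2^bx_3^a$. By \eqref{factor},
\[
D_{gq}\log(gq)=D_gD_q\log q=\delta(q)\,\omega^2D_g(q^{-2}).
\]
So Lemma \ref{log} gives
\[
\B(gq)=c_d\,\delta(q)\,\Phi(q),\qquad\text{where}\quad
\Phi(q)=\omega^2g^dq^dD_g(q^{-2}).
\]
As $D_g$ has order $d-2$, the factor $q^d$ clears all denominators, and
$\Phi$ is a polynomial map $S^2V\to R_{d,d^2-d}$. It sends the dense set
$\{\delta\neq0\}$ into the linear subspace $M$. Hence $\Phi(q)\in M$ for
every $q$.

Take $q=x_1^2$. On functions of $u$ and $x_1$ alone, $D_g$ acts as
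$u_2^a(-u_3)^b\partial_1^{d-2}$. Since
$x_1^{2d}\,\partial_1^{d-2}(x_1^{-4})$ is a nonzero constant times
$x_1^{d-2}$, the element $\Phi(x_1^2)$ is a nonzero constant times
$\omega^2\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
Propositions \ref{low} and \ref{cubic} exclude $j=0,1$ and $(d,j)=(3,3)$.
For the converse, let $\mu$ be as in Proposition \ref{monomial}. It does not
involve $u_1$. If $\Omega^k\mu\neq0$, then by Lemma \ref{test} and
\eqref{shift} the element $\omega^2\mu\in M$ has a nonzero component in
$R^{k+2}_{d,d^2-d}$, so $M$ contains the summand $j=k+2$. Taking $k=0$ shows
that $j=2$ always occurs. This finishes the cases $d=2$ and $d=3$.

For $d\geq4$ choose $a=1$ and $b=d-3$. Then
\[
\mu=u_2u_3^{d-3}x_1^{d-2}x_2^{d(d-3)}x_3^d
\]
is divisible by $(u_2x_2)(u_3x_3)^{d-3}$, so it is not killed by the term
$(\partial_{u_2}\partial_{x_2})(\partial_{u_3}\partial_{x_3})^{d-3}$ of
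$\Omega^{d-2}$. Every term of $\Omega^{d-2}$ sends $\mu$ to a nonnegative
multiple of a monomial, so $\Omega^{d-2}\mu\neq0$. Hence $\Omega^k\mu\neq0$
for $0\leq k\leq d-2$, and all of $j=2,\dots,d$ occur. This proves Theorem
\ref{span}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
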